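\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\hr}{\hat R}
\newcommand{\cK}{\mathcal K}
\newcommand{\runin}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\smallskip\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\square$\par\medskip}
\begin{document}

\begin{center}
{\large\bf $R$-matrices for arbitrary irreducible representations\\[2mm]
of quantum affine algebras at roots of unity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip

For the untwisted quantum affine algebras at odd roots of unity (with the
Beck--Kac restrictions on the order) we find all pairs of finite-dimensional
irreducible representations which have an $R$-matrix with a spectral parameter.
They are the pairs whose central characters, viewed as rational loops, have
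commuting values. The $R$-matrix is unique up to a scalar. It satisfies the
Yang--Baxter equation up to a constant root of unity, and we give conditions
under which this constant is 1. We also show that commutation at a single value
of the spectral parameter is not enough: for $\widehat{sl}_4$ there are two
semiperiodic representations with commuting central characters and no nonzero
intertwiner.

\bigskip

Quantum affine algebras \cite{Dr,Ji} are the main source of solutions of the
Yang--Baxter equation with a spectral parameter. For generic $q$, any two
finite-dimensional irreducible representations of type 1 have an intertwiner
which is rational in this parameter.

For $q^N=1$ the algebra has a large center, and periodic and semiperiodic
representations appear. Central characters form a noncommutative group, which
was described by Beck and Kac \cite{BK}. A nonzero intertwiner
$V\ot W\to W\ot V$ can exist only if the characters of $V$ and $W$ commute.
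Conditions of this kind are discussed in \cite{Ko}.

Intertwiners have been constructed for particular families. Minimal periodic
representations lead to the chiral Potts models \cite{BS,BKMS,DJMM}. Highest
weight evaluation representations of $\widehat{sl}_2$ were treated by Ivanov and
Uglov \cite{IU} and by Hakobyan and Sedrakyan \cite{HS,HS2}. In \cite{HS} a
recursion of G\'omez and Sierra \cite{GS} was extended to produce $R$-matrices
with a spectral parameter between semiperiodic and spin $j$ representations.
The most general existence theorem known to us is Tarasov's \cite{Ta}: for
$sl_n$, commutation is sufficient if both factors and both products are generic
periodic representations. This excludes the representations of \cite{HS}. In
all untwisted types, conjugation by the universal $R$-matrix survives at roots
of unity as a formal automorphism \cite{Ga}. Its finite type analogue gives the
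holonomy $R$-matrices \cite{KR,MR}, which in general change the representations.

In this article we treat all untwisted types and all finite-dimensional
irreducible representations, with no highest weight, evaluation or genericity
assumption. Theorem 1 says exactly when an $R$-matrix with a spectral parameter
exists. The pairs (semiperiodic, spin $j$) of \cite{HS} are a special case. The
proof shows that commutation of characters is sufficient outside a finite set
of resonant values of the parameter. Theorem 2 shows that at a resonant value
it need not be, so that Tarasov's criterion does not extend to all irreducible
representations.

\medskip

We begin with the notation. Let $\mathfrak g$ be a simple Lie algebra of rank
$n$, with weight lattice $P$, root lattice $Q$, highest root $\theta$ and Coxeter
number $\kappa$. Let $G$ be the adjoint group, $B_\pm$ opposite Borel subgroups,
and $H=B_+\cap B_-$. As in \cite{BK}, $N>1$ is odd, and it is prime to $n+1$ in
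types $A_n,C_n$, to $2n-1$ in type $B_n$, to $n-1$ in type $D_n$, and to 3 in
types $E_6,G_2$. For $sl_2$ and $sl_4$ every odd $N>1$ is allowed.

Let $q$ be a primitive $N$-th root of unity and $v$ an indeterminate. Put
$q_i=q^{(\alpha_i,\alpha_i)/2}$, and define $v_i$ in the same way. The integer $N$
is prime to $|P/Q|$, so $q^{(\mu,\nu)}$ makes sense for $\mu,\nu\in P$. The matrix
$C(v)=([a_{ij}]_{v_i})_{1\le i,j\le n}$ is invertible at $v=q^r$ for every $r$
\cite[\S2.1]{BK}.

Let $U$ be the specialization at $v=q$, without divided powers, of the quantum
loop algebra. It has generators $e_i,f_i$ $(0\le i\le n)$ and $K_\nu$ $(\nu\in P)$.
With $k_i=K_{\alpha_i}$ and $k_0=K_{-\theta}$,
\[
\Delta e_i=e_i\ot1+k_i\ot e_i,\qquad \Delta f_i=f_i\ot k_i^{-1}+1\ot f_i,\qquad
\Delta K_\nu=K_\nu\ot K_\nu .
\]
It is also generated by the $K_\nu$ and the Drinfeld generators
$\xi^\pm_{i,r}$, $h_{i,r}$. All modules are finite-dimensional. We write $V(x)$
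for $V$ with $e_0,f_0$ replaced by $xe_0,x^{-1}f_0$. Four known results are used.

\runin{(A)} \cite[Proposition 2.3, Theorems 5.3 and 6.6]{BK}. The center of $U$ is
generated by the $K_\nu^N$, the $N$-th powers of the real root vectors and the
$h_{i,rN}$. It is a Hopf subalgebra, so central characters form a group and
$\chi_{V\ot W}=\chi_V\chi_W$. The character of an irreducible module $V$ defines a
rational loop $g_V(t)\in G$, regular at $0$ and $\infty$. The values
$g_V(0)\in B_+$ and $g_V(\infty)\in B_-$ have mutually inverse components in $H$,
and every such loop occurs. Passing to $V(x)$ rescales $t$ by $x^{\pm N}$, the
sign being a matter of convention. Two characters commute if and only if their
loops commute. (The commutator is prounipotent, so nothing is lost in the
adjoint group.)

\runin{(B)} \cite[Theorem 6.3]{BK}, \cite[\S9]{CP}, \cite[\S2]{FM2}. Call an
irreducible module {\it restricted} if its central character is trivial. It is a
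highest weight module, determined by the eigenvalues $\Psi_i(u)$ of the Cartan
currents on the highest vector. The restricted modules are exactly the
restrictions of the irreducible type 1 modules $V(\mathbf P)$ of the divided
power algebra $U^{res}$ whose Drinfeld polynomials $P_i$ have no factor
$1-cu^N$, $c\ne0$. They are graded by $P$, and
$\Psi_i(u)=q_i^{\deg P_i}P_i(q_i^{-1}u)/P_i(q_iu)$. Let $F_j$ be the fundamental
module, with $P_j=1-u$. Then $V(\mathbf P)$ is a subquotient of a tensor product
of modules $F_j(a)$, one for each factor $1-au$ of each $P_j$.

\runin{(C)} \cite[\S6]{FM1}. For generic $v$, the normalized $R$-matrix of two
fundamental modules and its inverse have poles only at powers of $v$. The dual
of a fundamental module is a fundamental module shifted by a power of $v$.
Hence $F_j^*\cong F_{j'}(q^k)$ for some $k$ and a permutation $j\mapsto j'$.

\runin{(D)} \cite{KT,Da}. For generic $v$ the universal $R$-matrix is
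$\Theta^+\Theta^0\Theta^-\cK$. Here $\cK$ acts as $K_{-\nu}\ot1$ when the second
factor has weight $\nu$. The $\Theta^\pm$ are ordered products, over the real
roots $\beta$ with positive or negative finite part, of series
$\sum_m c_{\beta m}E_\beta^m\ot F_\beta^m/[m]_{v_\beta}!$ with
$c_{\beta m}\in\C[v^{\pm1}]$. Finally
\[
\Theta^0=\exp\Big(-\sum_{r>0}\sum_{i,j}(v_i-v_i^{-1})\,\big(C(v^r)^{-1}\big)_{ij}\;
h_{i,r}\ot\frac{r\,h_{j,-r}}{[r]_{v_j}}\Big).
\]

The first lemma is a root of unity version of a result of Bowman \cite{Bo}.

\runin{Lemma 1.} {\it If all $K_\nu^N$ act on a module $M$ by scalars, then
$e_0,\dots,e_n$ generate the image of $U$ in ${\rm End}\,M$. So do
$f_0,\dots,f_n$.}

\pf Let $\mathcal A\subset{\rm End}\,M$ be generated by the $e_i$. It contains
$\xi^+_{i,r}$ and $k_i^{-1}\xi^-_{i,r}$ for $r>0$. The operator ${\rm ad}\,h_{i,1}$
maps $\xi^\pm_{i,r}$ to $\pm[2]_{q_i}\xi^\pm_{i,r+1}$. It is therefore bijective on
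the finite-dimensional span of the $\xi^\pm_{i,r}$, $r\in\mathbb Z$, and those
with $r>0$ already span. So $\mathcal A$ contains $\xi^+_{i,r}$ and
$k_i^{-1}\xi^-_{i,r}$ for all $r$. From
\[
q_i^{-2}e_i(k_i^{-1}f_i)-(k_i^{-1}f_i)e_i=\frac{1-k_i^{-2}}{q_i-q_i^{-1}}
\]
we get $k_i^{\pm2}\in\mathcal A$. Since $P=2Q+NP$, all $K_\nu$ lie in $\mathcal A$,
and then so do all Drinfeld generators. The case of the $f_i$ is symmetric. \eop

Next we construct $L$-operators. For a restricted module $X$, let $X[\zeta]$ be
$X$ with all $e_i,f_i$ replaced by $\zeta^{-1}e_i,\zeta f_i$. A diagonal operator
identifies it with $X(\zeta^{-\kappa})$. The elements $F_\beta^m/[m]!$ and
$h_{j,-r}/[r]$ belong to $U^{res}$, and $C(q^r)$ is invertible. So (D) can be
specialized on $M\ot X[\zeta]$ for {\it any} $U$-module $M$. The result is a
power series
\begin{equation}\label{L}
L_M(\zeta)=\Big(1-\zeta\sum_{i=0}^n(q_i-q_i^{-1})\,e_i\ot f_i+O(\zeta^2)\Big)\cK .
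\end{equation}
It commutes with module maps in $M$ and satisfies $L_{M\ot M'}=L_ML_{M'}$.
Followed by the flip, it intertwines $M\ot X[\zeta]$ and $X[\zeta]\ot M$.
Exchanging the two legs in (D) and inverting gives a second intertwiner, a
series in $\zeta^{-1}$ with invertible constant term. The factors $\Theta^\pm$
shift the weights of $X$ in one direction, so they are unipotent. Therefore
\begin{equation}\label{det}
\det L_M(\zeta)={\rm const}\cdot
\exp\sum_{r>0}\sum_i c_{ir}\,\zeta^{\kappa r}\,{\rm tr}_M\,h_{i,r},
\end{equation}
where the $c_{ir}$ depend only on $X$.

Let $V$ be irreducible. Then $V\ot X[\zeta]$ is absolutely irreducible over
$\C(\zeta)$, by the usual degeneration argument. Indeed, at $\zeta=0$ the operators
$\zeta\Delta e_i$ and $\Delta f_i$ become $\cK^{-1}(1\ot e_i)\cK$ and
$\cK^{-1}(f_i\ot1)\cK$, and these generate ${\rm End}(V\ot X)$ by Lemma 1. The
intertwiner is thus unique up to a scalar, and
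\[
L_V(\zeta)=\varphi_V(\zeta)A_V(\zeta),
\]
with a scalar series $\varphi_V$ and a rational matrix $A_V$.

Call $\zeta_0\in\mathbb P^1$ {\it singular} if no rational scalar multiple of $A_V$
is finite and invertible at $\zeta_0$. The two series above show that $0$ and
$\infty$ are not singular. Define the finite set
\[
S(V)=\{\zeta_0^{\kappa N}:\ \zeta_0\text{ is singular for some }X=F_j\}\subset\C^\times .
\]
We call $V$ and $W$ {\it non-resonant} if $S(V)\cap S(W)=\emptyset$.

We shall use that the operators $f_0,\dots,f_n$ on $F_1$ are linearly independent
together with the identity. They have distinct nonzero weights, so it suffices
that none vanishes. If $f_i=0$, then $k_i^2=1$, which forces $f_j=0$ at the
neighbouring nodes. Then all $f_j$ vanish and $\dim F_1=1$, which is false.

\runin{Lemma 2.} {\it Let $V,V_1,\dots,V_m$ be irreducible.

{\rm(i)} If $M$ is a composition factor of $V_1\ot\dots\ot V_m$, then
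$S(M)\subset\bigcup S(V_i)$. Equality holds if the product is irreducible and the
$S(V_i)$ are disjoint.

{\rm(ii)} $S(V(x))=x^{-N}S(V)$, \ $S(V^*)=S(V)$, \ and $S(F_j)\subset\{1\}$.

{\rm(iii)} If $S(V)$ is empty, then $\dim V=1$.}

\pf (i) The product $A_{V_1}\cdots A_{V_m}$ preserves $M'\ot X$ for every submodule
$M'$, and it induces a scalar multiple of $A_M$. Where it is finite and
invertible, so is the induced operator. Where exactly one factor is singular,
the product is singular.

(ii) Up to a diagonal conjugation on $X$, passing to $V(x)$ multiplies
$\zeta^\kappa$ by $x$. The transpose of the intertwiner for $(V,X)$ is the
intertwiner for $(V^*,X^*)$, so (C) gives $S(V^*)=S(V)$.

For the last claim, take two generic fundamental modules with lattices stable
under divided powers, over the ring of rational functions regular at $v=q$. The
series (\ref{L}) has coefficients in this ring. Its eigenvalue on the product of
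the highest vectors is a unit, and dividing by it gives the normalized
$R$-matrix. By (C), this matrix and its inverse become polynomial after
multiplication by factors $1-v^k\zeta^\kappa$. Now put $v=q$ and pass to
subquotients.

(iii) The map $A_V$ from $\mathbb P^1$ to the affine variety $PGL(V\ot F_1)$ is
regular, hence constant. By (\ref{L}), $\sum(q_i-q_i^{-1})e_i\ot f_i$ is a scalar.
So all $e_i$ vanish on $V$, and Lemma 1 applies. \eop

\runin{Lemma 3.} {\it If $V$ and $W$ are irreducible and non-resonant, then
$V\ot W$ is irreducible.}

\pf By Lemma 2(iii) we may assume that $S(V)$ and $S(W)$ are nonempty. Take
$X=F_1$ and $\Sigma_V=\{\zeta:\zeta^{\kappa N}\in S(V)\}$. Rescale $A_V$ so that it is
finite and invertible on $\mathbb P^1\setminus\Sigma_V$, and do the same for $W$.

Let $M'\neq0$ be a submodule of $M=V\ot W$. The operator $A_VA_W$ preserves
$E=M'\ot X$. Let $d(\zeta)$ be its determinant on $E$, and $d_M(\zeta)$ its
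determinant on $M\ot X$. Their zeros and poles lie in $\Sigma_V\cup\Sigma_W$.

Multiply (\ref{det}) over all substitutions $\zeta\to\omega\zeta$ with
$\omega^{\kappa N}=1$. Only the central elements $h_{i,rN}$ remain, and their traces
on $M'$ and $M$ are proportional to the dimensions. The exponent of
$\varphi_V\varphi_W$ in the determinant is proportional to the dimension too.
Hence
\[
\prod_\omega d(\omega\zeta)^{\dim M}={\rm const}\cdot\prod_\omega d_M(\omega\zeta)^{\dim M'} .
\]
The sum of the orders of $d_M$ on $\Sigma_V$ is zero, because there they come from
$\det A_V$, which has no other zeros or poles. The set $\Sigma_V$ is stable under
all $\omega$, so the same sum vanishes for $d$. Thus $d=d_Vd_W$, where $d_V$ and
$d_W$ are rational functions with divisors in $\Sigma_V$ and $\Sigma_W$.

Let $m=\dim E$, and let $p$ span $\Lambda^mE$. Then
\[
d_W^{-1}\,(\Lambda^mA_W)\,p=d_V\,(\Lambda^mA_V^{-1})\,p .
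\]
The left side is finite outside $\Sigma_W$, and the right side is finite outside
$\Sigma_V$. So both are constant, and the subspace $A_V(\zeta)^{-1}E$ does not depend
on $\zeta$. At $\zeta=0$ it is $\cK^{-1}E$, with $\cK$ acting on $V\ot X$. Hence
$L_V(\zeta)\cK^{-1}$ preserves $E$.

By the first order term of (\ref{L}), $M'$ is stable under all $e_i\ot1$. Lemma 1
gives $M'=V\ot W'$ for a subspace $W'$. Then $M'$ is stable under
$k_i\ot e_i=\Delta e_i-e_i\ot1$, and Lemma 1 gives $W'=W$. \eop

\runin{Lemma 4.} {\it Let $\Sigma,\Sigma'\subset\C^\times$ be disjoint finite sets.

{\rm(i)} A restricted module $X$ with $S(X)\subset\Sigma\cup\Sigma'$ is isomorphic to
$X'\ot X''$, where $X',X''$ are restricted, $S(X')\subset\Sigma'$ and
$S(X'')\subset\Sigma$.

{\rm(ii)} There are finitely many restricted modules of bounded dimension with
$S(X)\subset\Sigma$.}

\pf Let $X=V(\mathbf P)$. Group the factors $1-au$ of the Drinfeld polynomials by
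the value $z=a^{-N}$, so that $\mathbf P=\prod_z\mathbf P_z$ with
$\mathbf P_z\neq1$. By (B) and Lemma 2, $S(V(\mathbf P_z))=\{z\}$. By Lemma 3 the
tensor product of the $V(\mathbf P_z)$, in any order, is irreducible, so it is
$X$. Hence $S(X)$ is the set of these $z$, and (i) follows.

In (ii), the zeros and poles of $\Psi_i$ lie in a fixed finite set, and
$\Psi_i(0)^N=1$. It remains to bound the degree of $\Psi_i$. Let $w$ be the highest
vector. The operator $h_{i,1}$, shifted by a scalar, maps $\xi^-_{i,r}w$ to
$-[2]_{q_i}\xi^-_{i,r+1}w$. So these vectors satisfy a linear recursion of order
at most $\dim X$. Applying $\xi^+_{i,0}$ gives the same recursion for the Taylor
coefficients of $\Psi_i$. Thus $\deg\Psi_i\le\dim X$. \eop

Let $\mathcal G$ be the Grothendieck ring of $U$-modules, and $\mathcal G_0$ the
subring spanned by the restricted modules.

\runin{Lemma 5.} {\it $\mathcal G_0$ is central in $\mathcal G$. An element
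$\rho\in\mathcal G_0$ with $\dim\rho\neq0$ is not a zero divisor in $\mathcal G$.}

\pf By (\ref{L}), every element of $U$ has the same trace on $M\ot X[\zeta]$ and on
$X[\zeta]\ot M$. The traces are Laurent polynomials in $\zeta$, and $\zeta=1$ gives
the first claim.

Suppose $\gamma\rho=0$. We may assume that all irreducible modules occurring in
$\gamma$ have the same central character. For a monomial $u$ in the $e_i$ we have
$\Delta u=\sum u'K_\beta\ot u''$, where $u',u''$ are monomials and $\beta\in Q$ is the
weight of $u''$. Restricted modules are $P$-graded, so ${\rm tr}_\rho\,u''=0$ unless
$\beta=0$. Hence
\[
0={\rm tr}_{\gamma\rho}\,u=\dim\rho\cdot{\rm tr}_\gamma\,u+
(\text{a combination of ${\rm tr}_\gamma\,u'$ with $u'$ shorter than $u$}).
\]
By induction, ${\rm tr}_\gamma$ vanishes on all such monomials. Lemma 1, applied to
the direct sum of the irreducible modules in $\gamma$, shows that it vanishes on
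$U$. So $\gamma=0$. \eop

We can now construct intertwiners away from resonance.

\runin{Proposition.} {\it Let $V$ and $W$ be irreducible and non-resonant. Then
$V\ot W\cong W\ot V$ if and only if $\chi_V\chi_W=\chi_W\chi_V$.}

\pf Necessity is clear. Assume that the characters commute. Call a pair
$(V',W')$ of irreducible modules {\it admissible} if
\[
\chi_{V'}=\chi_V,\quad\chi_{W'}=\chi_W,\quad S(V')\subset S(V),\quad S(W')\subset S(W).
\]

First we show that for every admissible pair there is an admissible pair
$(V'',W'')$ with $V'\ot W'\cong W''\ot V''$. By Lemma 3, the modules $M=V'\ot W'$
and $M'=W'\ot V'$ are irreducible. They have the same central character. Since
$M$ is a quotient of $M\ot M'^*\ot M'$, it is a composition factor of $X\ot M'$ for
some composition factor $X$ of $M\ot M'^*$. This $X$ is restricted, and
$S(X)\subset S(V)\cup S(W)$ by Lemma 2. Write $X=X'\ot X''$ with $S(X')\subset S(W)$
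and $S(X'')\subset S(V)$. By Lemma 5,
\[
[X\ot M']=[X'\ot W']\,[X''\ot V'] .
\]
So $M$ is a composition factor of $W''\ot V''$, where $W''$ and $V''$ are
composition factors of $X'\ot W'$ and $X''\ot V'$. The pair $(V'',W'')$ is
admissible. By Lemma 3, $W''\ot V''$ is irreducible, so it is isomorphic to $M$.

Starting from $(V_0,W_0)=(V,W)$, we obtain admissible pairs $(V_k,W_k)$ with
\[
M_k:=W_k\ot V_k,\qquad M_{k+1}\cong V_k\ot W_k .
\]
All $M_k$ are irreducible, of the same dimension and central character. As above,
$M_k$ is a composition factor of $X\ot M_0$ for a restricted $X$ with
$\dim X\le(\dim M_0)^2$ and $S(X)\subset S(V)\cup S(W)$. By Lemma 4(ii), the $M_k$
fall into finitely many isomorphism classes.

Now put
\[
\rho_1=[V\ot W\ot V^*\ot W^*],\qquad \rho_2=[V^*\ot W^*\ot W\ot V].
\]
These elements lie in $\mathcal G_0$ and have the same positive dimension. By
associativity, $\rho_2[V][W]=\rho_1[W][V]$. The same relation holds for every
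admissible pair. Indeed $[V'][V^*\ot V]=[V'\ot V^*][V]$, and similarly for $W'$. So
\[
[V^*\ot V][W^*\ot W]\,\big(\rho_2[V'][W']-\rho_1[W'][V']\big)=0,
\]
and the first two factors can be cancelled by Lemma 5. Thus
$\rho_2[M_{k+1}]=\rho_1[M_k]$ for all $k$.

Choose $k$ and $p>0$ with $M_{k+p}\cong M_k$. Then
$\rho_1^k(\rho_1^p-\rho_2^p)[M_0]=0$. The elements $\rho_1^k$ and
$\sum_{i=0}^{p-1}\rho_1^i\rho_2^{p-1-i}$ have positive dimension, so Lemma 5 gives
$\rho_1[M_0]=\rho_2[M_0]$. Hence $\rho_2[M_1]=\rho_2[M_0]$, and $M_1\cong M_0$. \eop

\runin{Theorem 1.} {\it For irreducible $U$-modules $V$ and $W$ the following are
equivalent:

{\rm(a)} a nonzero intertwiner $V(x)\ot W\to W\ot V(x)$ exists for infinitely many $x$;

{\rm(b)} $\chi_{V(x)}$ commutes with $\chi_W$ for all $x$;

{\rm(c)} $g_V(s)\,g_W(t)=g_W(t)\,g_V(s)$ for independent variables $s,t$.

\noindent In this case there is a rational intertwiner $\hr(x)$, unique up to a scalar
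function. It can be chosen polynomial, nonzero at every $x$, and invertible
whenever $x\neq0$ and $x^N\notin S(V)/S(W)$.

Suppose that $V_1,V_2,V_3$ satisfy {\rm(c)} pairwise, and let $R_{ij}$ be $\hr$
followed by the flip. Then
\begin{equation}\label{YB}
R_{12}(x/y)\,R_{13}(x)\,R_{23}(y)=c\;R_{23}(y)\,R_{13}(x)\,R_{12}(x/y),
\end{equation}
where $c$ is a root of unity independent of $x$ and $y$. We have $c=1$ in each of
the following cases: one of the modules is restricted; two of the modules
coincide and all three have odd dimension; there are vectors $w_i\in V_i$ such
that each $w_i\ot w_j$ is an eigenvector of $R_{ij}$.}

\pf The values of both products of characters are Laurent polynomials in $x$, so
(a) implies (b). Conditions (b) and (c) are equivalent by (A).

Assume (b). If $x^N\notin S(V)/S(W)$, then $V(x)$ and $W$ are non-resonant by
Lemma 2. By Lemma 3 and the Proposition, the intertwiners form a line spanned by
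an isomorphism. This gives (a). The intertwining equations are linear, with
Laurent polynomial coefficients, so their solution space over $\C(x)$ is also a
line. A polynomial solution with coprime entries is nonzero at every $x$. By
Schur's lemma it is invertible at the non-resonant values.

For generic $x,y$ the module $V_1(x)\ot V_2(y)\ot V_3$ is irreducible by Lemmas 2
and 3. Both sides of (\ref{YB}) give isomorphisms onto the reversed product, so
they differ by a rational function $c(x,y)$. Taking determinants gives $c^d=1$,
where $d=\prod\dim V_i$. Hence $c$ is constant. It does not depend on the
normalization of the $R_{ij}$.

By uniqueness, $\hr_{WV}(1/x)$ is proportional to $\hr_{VW}(x)^{-1}$. Therefore
exchanging two neighbouring modules replaces $c$ by $c^{-1}$. If two modules
coincide, then $c^2=1$, and so $c=1$ for odd $d$. If one module is restricted, we
may take it to be $V_3$. Then $R_{13}$ and $R_{23}$ are proportional to
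$L$-operators. Equation (\ref{YB}) with $c=1$ says that these commute with the module
map $\hr_{12}$, which we know. In the last case apply (\ref{YB}) to
$w_1\ot w_2\ot w_3$. \eop

We turn to examples.

\runin{Example 1.} Let $\mathfrak g=sl_2$, so that $G=PGL_2$. Condition (c) holds
exactly when one of the loops is trivial, or both take values in one maximal
torus, or both take values in one maximal unipotent subgroup.

To see this, let both loops be nontrivial and satisfy (c). Suppose that one is
constant. By the boundary conditions in (A), it is the involution of $H$. The
other loop then takes values in the normalizer of $H$, and in $H$ itself because
its value at 0 is triangular. Suppose now that neither is constant. Two distinct
involutions have finite common centralizer, so each loop takes a value $\gamma$
with $\gamma^2\neq1$. The centralizer of such a $\gamma$ is a maximal torus or a
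maximal unipotent subgroup, and the claim follows.

The spin $j$ modules with $2j+1<N$ are restricted. So the solutions in Example 3
of \cite{HS} belong to the first case, in which the other module may now be
arbitrary. The second case includes tori contained in neither $B_+$ nor $B_-$. By
(A), every rational loop in such a torus with $g(0)=g(\infty)=1$ occurs. This gives
$R$-matrices depending on a ratio of spectral parameters between modules with no
highest or lowest vector.

\runin{Example 2.} Let $\mathfrak g$ be arbitrary. Every irreducible module has an
$R$-matrix with every restricted module, and these satisfy (\ref{YB}) with $c=1$.

More generally, let $G_1,G_2\subset G$ commute elementwise, for instance $G_2$ and
$F_4$ in $E_8$. Take rational loops in these two subgroups, equal to 1 at $0$ and
$\infty$. Irreducible modules with these loops exist by (A), and any two of them,
one for each loop, have an $R$-matrix by Theorem 1. Neither loop need be abelian
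or triangular.

\runin{Example 3.} When the loops commute only for one value of the spectral
parameter, the Proposition still applies, provided that this value is
non-resonant. We now show that this proviso cannot be dropped.

\runin{Theorem 2.} {\it Let $\mathfrak g=sl_4$, and let $N>1$ be any odd integer.
There are irreducible modules $V,W$ of dimension $N^3$ with
$\chi_V\chi_W=\chi_W\chi_V$ and ${\rm Hom}_U(V\ot W,W\ot V)=0$.}

\pf We use the $q$-oscillator realization \cite{Ha}. For $a\in\C^3$, let
$\mathcal F_a$ have basis $|m\rangle$, $m\in(\mathbb Z/N)^4$. Let $\epsilon_j$ be the
unit vectors, which we also regard as elements of $P$. Put
$T_j|m\rangle=q^{m_j}|m\rangle$ and
\[
\begin{array}{lll}
y_j|m\rangle=[m_j+1]\,|m+\epsilon_j\rangle,&
\partial_j|m\rangle=a_j^{\delta_{m_j,0}}\,|m-\epsilon_j\rangle&(j\le3),\\[1mm]
y_4|m\rangle=|m+\epsilon_4\rangle,&\partial_4|m\rangle=[m_4]\,|m-\epsilon_4\rangle .&
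\end{array}
\]
Thus $y_j\partial_j=[m_j]$ and $\partial_jy_j=[m_j+1]$ for all $j$. Also $y_4$ is
invertible and $\partial_j^N=a_j$ for $j\le3$. The subspace $V_a$ on which
$T_1T_2T_3T_4=1$ is a semiperiodic $U$-module of dimension $N^3$, with
\[
e_i=y_i\partial_{i+1},\qquad f_i=y_{i+1}\partial_i,\qquad K_{\epsilon_j}=T_j
\qquad(i\in\mathbb Z/4).
\]

Every submodule of $V_a$ is spanned by basis vectors, which we label by
$0\le m_1,m_2,m_3<N$. Let $a_1a_3\neq0$. Then $y_4\partial_1$ and $y_4\partial_3$ change
$m_1$ and $m_3$ freely, after which $y_1\partial_2$ and $y_2\partial_1$ lower and raise
$m_2$. Let $a_2a_3\neq0$. Then $y_4\partial_3$ and $y_3\partial_2$ change $m_3$ and $m_2$
freely, after which $y_4\partial_1$ and $y_1\partial_2$ lower and raise $m_1$. In both
cases $V_a$ is irreducible. The action is polynomial in $a$, so the center acts
on every $V_a$ by a character $\chi_a$.

Give $|m\rangle$ the weight $\sum_{j\le3}m_j(\epsilon_j-\epsilon_4)$, and give $a_j$ the
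weight $N(\epsilon_4-\epsilon_j)$. Then $V_a$ is $P$-graded as a module over $\C[a]$.
The generators of the center in (A) have weight $0$, or $N$ times a root. A sum
of two or more of the $\epsilon_4-\epsilon_j$ is neither $0$ nor a root. So on
$V_a\ot V_b$ each generator acts by a constant or by a linear form in $(a,b)$.
Moreover $\chi_0$ is trivial, because $|0\rangle$ spans a trivial submodule of
$V_0$. It follows that
\begin{equation}\label{add}
\chi_a\chi_b=\chi_{a+b}.
\end{equation}

For $\sigma\in\{\pm1\}^4$ with $\sigma_4=1$ and $\prod\sigma_j=1$, let $\C_\sigma$ be
the one-dimensional module with $K_{\epsilon_j}=\sigma_j$. Rescaling $y_j,\partial_j$ by
$\sigma_j$ gives $\C_\sigma\ot V_a\cong V_{\sigma a}\ot\C_\sigma$, where
$(\sigma a)_j=\sigma_ja_j$. Take
\[
\begin{array}{lll}
\sigma=(-1,1,-1,1),&a=(1,0,1),&a'=\tau a=(1,0,-1),\\[1mm]
\tau=(1,-1,-1,1),&b'=(0,1,1),&b=\sigma b'=(0,1,-1),
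\end{array}
\]
and put $V=V_a\ot\C_\sigma$, $W=V_{b'}\ot\C_\tau$. These modules are irreducible, and
\[
V\ot W\cong V_a\ot V_b\ot\C_{\sigma\tau},\qquad
W\ot V\cong V_{b'}\ot V_{a'}\ot\C_{\sigma\tau}.
\]
Since $a+b=b'+a'$, their characters commute by (\ref{add}). It remains to show
that every module map $\phi:V_a\ot V_b\to V_{b'}\ot V_{a'}$ is zero.

Let $F$ be the vector representation, with $e_iw_{i+1}=w_i$ for $i=1,2,3$ and
$e_0w_1=\eta^{-1}w_4$. Jimbo's $L$-operator \cite{Ji} takes the form
$w_j\ot u\mapsto\sum_pL_{pj}u\ot w_p$, from $F\ot V_a$ to $V_a\ot F$, where
\[
L_{pp}=\frac{qT_p-\eta T_p^{-1}}{q-q^{-1}},\qquad
L_{pj}=\eta^{[p<j]}\,y_j\partial_p\,T_{j+1}T_{j+2}\cdots T_p\quad(p\neq j).
\]
The indices in the product run cyclically, and $[p<j]$ is 1 if $p<j$ and 0
otherwise. Commutation with $e_i$, $i=1,2,3$, reads
\[
\delta_{j,i+1}L_{pi}+q^{\delta_{ij}-\delta_{i+1,j}}L_{pj}e_i
=e_iL_{pj}+\delta_{pi}\,k_iL_{i+1,j}.
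\]
This follows from the commutation rules for the $T_j$, from
$[m+1]=q^m+q^{-1}[m]$, and, for $(p,j)=(i,i+1)$, from $[e_i,f_i]=[m_i-m_{i+1}]$. A
cyclic relabelling of the indices conjugates $L$ by ${\rm diag}(1,1,1,\eta)$ and
gives the case of $e_0$. By Lemma 1, $L$ is an intertwiner.

By uniqueness, $L$ is a scalar multiple of the intertwiner inverse to (\ref{L}).
The scalar is the same for $a,b,a',b'$. Indeed, the diagonal matrix element of
the latter intertwiner at $w_1$ and $|0\rangle$ has coefficients which are
polynomials in $a$ of weight 0, hence constants. Therefore $\phi$ commutes with
the operators $\sum_rL_{rj}\ot L_{pr}$ for all $p,j$ and $\eta$.

At $\eta=q^{-1}$ we have
\[
L_{pj}=D_pY_j,\qquad D_p=\partial_p(T_{p+1}\cdots T_4)^{-1},\qquad Y_j=y_jT_{j+1}\cdots T_4 .
\]
Extend $\phi$ by zero on the remaining basis vectors of
$\mathcal F_a\ot\mathcal F_b$, and take $j=4$. Since $Y_4$ is invertible, we get
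\begin{equation}\label{psi}
\phi\sum_rD_r\ot D_pY_r=(1\ot D_p)\,\psi ,
\end{equation}
where $\psi=(\sum_rD_rY_4\ot Y_r)\,\phi\,(Y_4^{-1}\ot1)$ does not depend on $p$.
The oscillator relations give
\[
D_pY_r\,\partial_{p+1}T_{p+1}-q\,D_{p+1}Y_r\,\partial_p=
\begin{cases}
\partial_{p+1}T_p^{-1}T_{p+1},&r=p,\\
-q\,\partial_pT_{p+1},&r=p+1,\\
0&\text{otherwise.}
\end{cases}
\]
Combining (\ref{psi}) for $p$ and $p+1$, we obtain for $p=1,2$
\begin{equation}\label{key}
\begin{split}
&(1\ot D_p)\,\psi\,(1\ot\partial_{p+1}T_{p+1})-q\,(1\ot D_{p+1})\,\psi\,(1\ot\partial_p)\\
&\qquad=\phi\,(D_p\ot\partial_{p+1}T_p^{-1}T_{p+1})-q\,\phi\,(D_{p+1}\ot\partial_pT_{p+1}).
\end{split}
\end{equation}
Here the $D$'s act on $\mathcal F_{a'}$ on the left side and on $\mathcal F_a$ on
the right side. In both spaces $D_2$ is nilpotent, $D_1$ and $D_3$ are invertible,
and the three commute up to powers of $q$. The operator $\partial_2$ on
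$\mathcal F_b$ is invertible.

Suppose $\phi\neq0$. Choose $i,k\ge0$ with $i+k$ maximal such that
\[
\phi_1=(1\ot D_2^i)\,\phi\,(D_2^k\ot1),\qquad \psi_1=(1\ot D_2^i)\,\psi\,(D_2^k\ot1)
\]
are not both zero. Multiply (\ref{key}) by $1\ot D_2^i$ on the left and by
$D_2^k\ot1$ on the right. The terms with a further $D_2$ vanish, and $\partial_2$
can be cancelled. Writing $\doteq$ for equality up to a power of $q$, we are left
with
\[
(1\ot D_1)\,\psi_1\doteq\phi_1\,(D_1\ot T_1^{-1}),\qquad
(1\ot D_3)\,\psi_1\doteq\phi_1\,(D_3\ot T_3).
\]
Hence $\phi_1\neq0$, and
\[
(1\ot D_3D_1^{-1})\,\phi_1\doteq\phi_1\,(D_3D_1^{-1}\ot T_1T_3).
\]
Iterate this relation $N$ times. As $N$ is odd, $(D_3D_1^{-1})^N$ equals
$a_3'/a_1'=-1$ on the left and $a_3/a_1=1$ on the right. So $-\phi_1=\phi_1$, a
contradiction. \eop

Three questions are not settled here. Theorem 1 gives no closed formula like the
one of \cite{HS}. We have not proved that $c=1$ in (\ref{YB}) outside the cases
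listed. Finally, Theorem 2 shows that an existence criterion at an isolated
resonant value must involve more than commutation of characters, but we do not
know such a criterion.

\end{document}
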